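# The sharp error term in Nehari's criterion: a solution of the Chuaqui–Stowe problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chuaqui and Stowe asked whether the bound $(1-|z|^2)^2|A(z)|\le 1+\kappa(1-|z|)$ forces the solutions of $f''+Af=0$ to have finitely many zeros in the unit disc. We show that the answer is no for every $\kappa>0$. More precisely, a monotone error term forces finiteness if and only if it is at most $e^{-c/(1-|z|)}$ near the boundary, for some $c>0$. We also find the sharp Blaschke-type condition on the zeros under the Chuaqui–Stowe bound.

## 1. Introduction

Let $A$ be holomorphic in the unit disc $\mathbb D$, and put $[A](z)=(1-|z|^2)^2|A(z)|$. A *solution* means a non-trivial solution of
$$f''+Af=0.$$
For a nondecreasing function $\beta:(0,1]\to[0,\infty)$, let $\mathcal N_\beta$ be the class of all $A$ such that
$$[A](z)\le 1+\beta(1-|z|),\qquad z\in\mathbb D .$$

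### Previous results

Nehari [7] proved that if $[A]\le1$, then every solution has at most one zero. Hille [5] showed that any larger constant allows infinitely many zeros. Schwarz [8, Theorem 1] proved that solutions have finitely many zeros if $\beta$ vanishes near $0$.

Chuaqui and Stowe [1, Theorem 5] showed that infinitely many zeros can occur if $\beta$ is continuous and $\beta(\delta)/\delta\to\infty$ as $\delta\to0$. They asked [1, p. 564] whether
$$[A](z)\le 1+\kappa(1-|z|),\qquad z\in\mathbb D, \tag{1}$$
implies that all solutions have finitely many zeros. The question is recorded as open in [4] and [6].

To my knowledge, the strongest earlier restriction on the number of zeros under (1) is due to Gröhn and Rättyä [4]. They proved that $\sum_{z_n\in Q}(1-|z_n|)^{1/2}\le C(\kappa)\ell(Q)^{1/2}$ for all Carleson squares $Q$. Hence the number $n(r)$ of zeros in $|z|\le r$ is $O((1-r)^{-1/2})$.

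### New results

**Theorem 1.** *For nondecreasing $\beta:(0,1]\to[0,\infty)$, the following are equivalent.*

1. *For every $A\in\mathcal N_\beta$, every solution has finitely many zeros.*
2. *The number of these zeros is bounded by a constant depending only on $\beta$.*
3. *There is $c>0$ such that $\beta(\delta)\le e^{-c/\delta}$ for all small $\delta$.*

Thus the Chuaqui–Stowe question has a negative answer for every $\kappa>0$. Even the error term $\exp(-(1-|z|)^{-\alpha})$ allows infinitely many zeros when $0<\alpha<1$, although it does not when $\alpha=1$.

A quotient $F$ of independent solutions has Schwarzian derivative $S_F=2A$. So Theorem 1 also says that the condition $(1-|z|^2)^2|S_F(z)|\le 2+\beta(1-|z|)$ implies finite valence exactly when statement 3 holds.

Let $\log^*x$ be the least number of times that $\log$ must be applied to $x$ to obtain a number at most $1$. Put
$$\Lambda(z)=\log^*\frac1{1-|z|}.$$

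**Theorem 2.** *Let $\kappa>0$.*

(a) *If (1) holds, then every solution satisfies*
$$\sum_{f(z)=0}2^{-\Lambda(z)}\le C(\kappa).$$
*In particular, $n(r)=o(2^{\Lambda(r)})$ as $r\to1$.*

(b) *There is an integer $k_0=k_0(\kappa)$ with the following property. Let $m_k\ge0$ be integers with $\sum_{k\ge0}m_k2^{-k}\le1$. Then, for some $A$ satisfying (1), some solution has pairwise disjoint sets of zeros $E_k$ with $\#E_k=m_k$ and $\Lambda\le k+k_0$ on $E_k$.*

Part (b) shows that the weight $2^{-k}$ in (a) cannot be replaced by any nonincreasing $\psi(k)>0$ with $\sup_k 2^k\psi(k)=\infty$. Indeed, choose $1\le k_1<k_2<\cdots$ with $2^{k_j}\psi(k_j+k_0)\ge2^j$. Take $m_{k_j}=2^{k_j-j}$, and $m_k=0$ otherwise.

### Method

Nehari's argument gives a point with $[A]>1$ on the hyperbolic segment between any two zeros. The idea of Gröhn and Nicolau [3] is to prove that such intermediate points are sparse, and then to transfer the sparseness to the zeros, generation by generation.

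We apply this idea at the critical constant $1$. There, an intermediate point forces $A$ to be close to an explicit extremal coefficient attached to the geodesic. This is a quantitative relative of the rigidity of the strip map found by Gehring and Pommerenke [2]. It leads to the upper bounds (Section 3). It also dictates the examples, in which we insert perturbed extremal coefficients to split one boundary zero into two (Sections 4 and 5).

## 2. Geodesic coordinates

If $p$ is holomorphic and locally univalent, then $(f\circ p)/\sqrt{p'}$ solves the equation with coefficient
$$(A\circ p)\,p'^2+\tfrac12S_p. \tag{2}$$
We use the hyperbolic metric $|dz|/(1-|z|^2)$ on $\mathbb D$ and $|dw|/(2\operatorname{Im}w)$ on the upper half-plane $\mathbb H$. On $\mathbb H$ we put $[A](w)=4(\operatorname{Im}w)^2|A(w)|$. Then $[A]$ is invariant under Möbius changes of variable.

Let $\Sigma=\{|\operatorname{Im}t|<\pi/4\}$. A unit-speed geodesic $\gamma$ has the form (Möbius map)$\,\circ\tanh$. It therefore extends to a conformal map of $\Sigma$ onto the disc or half-plane, with $S_\gamma=-2$. By (2), $y=(f\circ\gamma)/\sqrt{\gamma'}$ satisfies
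$$y''+qy=0,\qquad q=(A\circ\gamma)\gamma'^2-1. \tag{3}$$
For every holomorphic $G$,
$$[G](\gamma(t))=|G(\gamma(t))\gamma'(t)^2|\cos^2(2\operatorname{Im}t). \tag{4}$$
If $\gamma$ has finite endpoints $a,b$, its *extremal coefficient* is
$$B_\gamma(z)=\frac{(a-b)^2}{4(z-a)^2(z-b)^2},\qquad\text{and}\qquad (B_\gamma\circ\gamma)\gamma'^2=1. \tag{5}$$
These identities are immediate for $\gamma=\tanh$, and follow in general by Möbius invariance.

## 3. Upper bounds

We treat two cases together:

- **(L)** $\beta(\delta)=\kappa\delta$;
- **(E)** $\beta$ satisfies statement 3 of Theorem 1.

In this section, positive constants $c,C$ depend only on $\beta$.

Transfer the equation to $\mathbb H$ by $z=(i-w)/(i+w)$. Since $1-|z|\le4\operatorname{Im}w$, we get
$$[A](w)\le1+\omega(\operatorname{Im}w),\qquad \omega(\delta)=\beta(\min(4\delta,1)).$$
For small $R$,
$$\int_{\mathbb R}(1+|t|)\,\omega(R\operatorname{sech}2t)\,dt\le\sigma(R):=\begin{cases}CR&\text{in case (L)},\\ e^{-c/R}&\text{in case (E)}.\end{cases} \tag{6}$$
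Put $L(R)=1/(16\sigma(R))$. Fix a solution $f$, and let $H=\{w\in\mathbb H:|w|<R_0\}$, where $R_0$ is sufficiently small in terms of $\beta$. The set $H$ is hyperbolically convex.

**Lemma 3 (intermediate points).** *Let $w_1,w_2\in H$ be distinct zeros of $f$. The geodesic through them is a semicircle*
$$\gamma(t)=x+R(\tanh2t+i\operatorname{sech}2t),\qquad R<R_0,$$
*and the two zeros have parameters $t_1<-L(R)$ and $t_2>L(R)$. Moreover,*
$$[A-B_\gamma](w)\le C\sigma(R)^\theta \tag{7}$$
*for all $w$ at hyperbolic distance at most $1$ from $\gamma([-L(R),L(R)])$. Here $\theta>0$ is absolute.*

*Proof.* Parametrize the segment between the zeros as $\gamma([t_1,t_2])$, with $\gamma(0)$ its highest point. Let $R=\operatorname{Im}\gamma(0)$. Even if $\gamma(0)$ is an endpoint of the segment, we have $\operatorname{Im}\gamma(t)\le R\operatorname{sech}2t$ on $[t_1,t_2]$.

Write $\sigma=\sigma(R)$, $L=L(R)$ and $g(t)=\omega(R\operatorname{sech}2t)$. We may assume that $\sigma\le1/16$ and $g\le1$. In (3) we have $|1+q|\le1+g$ on $[t_1,t_2]$, so
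$$g-\operatorname{Re}q\ge0,\qquad |q|^2\le2(g-\operatorname{Re}q)+g. \tag{8}$$

Let $I=\int_{t_1}^{t_2}|y'|^2>0$. Multiply (3) by $\bar y$ and integrate. Since $|y(t)|^2\le2|y(0)|^2+2|t|I$, we obtain
$$I+\int_{t_1}^{t_2}(g-\operatorname{Re}q)|y|^2=\int_{t_1}^{t_2}g|y|^2\le2\sigma\big(|y(0)|^2+I\big).$$
Hence $y(0)\ne0$. Normalizing $y(0)=1$, we get
$$I\le4\sigma,\qquad \int_{t_1}^{t_2}(g-\operatorname{Re}q)|y|^2\le2\sigma .$$
Thus $|y(t)-1|\le(4\sigma|t|)^{1/2}\le1/2$ on $[t_1,t_2]\cap[-L,L]$. It follows that $t_1<-L$ and $t_2>L$. In particular, the highest point is interior to the segment, so $\gamma$ is a semicircle of radius $R$.

By (8), $\int_{-L}^L|q|^2\le17\sigma$. By (4), $|q(t)|\cos^2(2\operatorname{Im}t)\le C$ on $\Sigma$. Hence $q$ and $q'$ are bounded on $\mathbb R$, and therefore $|q|\le C\sigma^{1/3}$ on $[-L,L]$.

Given $t_0\in[-L,L]$, consider the hyperbolic disc in $\Sigma$ of radius $2$ about $t_0$. Slit it along a unit subinterval of $[-L,L]$ with endpoint $t_0$. The two-constants theorem gives $|q|\le C\sigma^\theta$ on the concentric closed disc of radius $1$. Now (7) follows from (4) and (5). ∎

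In particular, the zeros in Lemma 3 satisfy
$$\operatorname{Im}w_j\le R\le|\operatorname{Re}w_1-\operatorname{Re}w_2|\le2R. \tag{9}$$

**Lemma 4 (three zeros).** *In case (E), $f$ has at most two zeros in $H$. In case (L), if three zeros in $H$ have real parts $x_1<x_2<x_3$, then*
$$\min(x_2-x_1,\ x_3-x_2)\le e^{-c/(x_3-x_1)}. \tag{10}$$

*Proof.* Let $w_1,w_2,w_3\in H$ be zeros with increasing real parts. Let $\gamma_1$ be the geodesic through $w_1,w_2$, of radius $R$. Let $\gamma_2$ be the geodesic through $w_2,w_3$, of radius $r$. By reflection we may assume that $r\le R$.

By Lemma 3, $w_2$ lies on the right half of $\gamma_1$ and on the left half of $\gamma_2$, and $\operatorname{Im}w_2\le r/20$. Translate so that the right endpoint of $\gamma_1$ is $0$. The left endpoint of $\gamma_2$ then lies in $[-r/10,0]$. The highest points of the two geodesics are
$$\xi_1=-R+iR,\qquad \xi_2=x+ir,\quad\text{where } 0.9r\le x\le r.$$

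For a geodesic with endpoints $a,b$,
$$[B_\gamma](w)=\frac{(\operatorname{Im}w)^2(a-b)^2}{|w-a|^2|w-b|^2}.$$
Hence $[B_{\gamma_1}](\xi_2)$ and $[B_{\gamma_2}](\xi_1)$ are at most $1/1.81<0.6$. On the other hand, (7) gives $[A](\xi_j)\ge0.9$. Therefore
$$[A-B_{\gamma_1}](\xi_2)\ge0.3,\qquad [A-B_{\gamma_2}](\xi_1)\ge0.3. \tag{11}$$

*Case (L).* Choose $t\ge0$ with $\operatorname{Im}\gamma_1(t)=r$. Then $\operatorname{Re}\gamma_1(t)\in[-r,0]$, so $\gamma_1(t)$ is at hyperbolic distance at most $1$ from $\xi_2$. By (7) and (11), $t>L(R)$. Hence $r=R\operatorname{sech}2t\le2Re^{-2L(R)}$. Together with (9), this proves (10).

*Case (E).* Let $\Delta\subset\mathbb H$ be the Euclidean disc with centre $x+4iR$ and radius $4R$. Put
$$G(w)=\frac{(w-x)^4}{16R^2}\,(A-B_{\gamma_2})(w).$$
On $\Delta$ we have $|w-x|^2\le8R\operatorname{Im}w$, and so
$$|G|\le[A-B_{\gamma_2}]\le M:=2+\beta(1).$$
By (11), $|G(\xi_1)|\ge0.3/64$.

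Rescale $\Delta$ to the unit disc. The distances of $\xi_1$ and $\xi_2$ from the boundary become at least $0.09$ and $r/(4R)$, respectively. Their pseudo-hyperbolic distance $\varrho$ in $\Delta$ therefore satisfies
$$1-\varrho^2\ge\frac14\cdot0.09\cdot\frac r{4R}\ge\frac r{200R}.$$

By the Schwarz–Pick lemma, (7) for $\gamma_2$ applies on the pseudo-hyperbolic disc of $\Delta$ with centre $\xi_2$ and radius $1/2$. So $|G|\le Me^{-c/r}$ there. The three-circles theorem gives
$$\log\frac{|G(\xi_1)|}M\le-\frac cr\min\Big(1,\log_2\frac1\varrho\Big)\le-\frac cr\cdot\frac{1-\varrho^2}2\le-\frac c{400R}.$$
This is a contradiction when $R_0$ is small. ∎

Finitely many rotations of the image of $H$ in $\mathbb D$ cover an annulus $r_0<|z|<1$. On $|z|\le r_0$ we have $|A|\le C$. By Wirtinger's inequality along line segments, zeros in that disc are at least $\pi/\sqrt C$ apart, so their number is bounded in terms of $\beta$. Lemma 4 therefore proves the implication **3 ⇒ 2 of Theorem 1**. The implication 2 ⇒ 1 is trivial.

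**Proof of Theorem 2(a).** By the same covering, it suffices to bound the sum over any finite set $W\subset H$ of at least two zeros.

For $V\subset W$ with $\#V\ge2$, let $D(V)$ be the diameter of the set of real parts of $V$. By (10), each of these real parts is within $e^{-c/D(V)}$ of the least or of the greatest one. So $V$ splits into two nonempty sets, each of width at most $e^{-c/D(V)}$.

Start from $W$ and continue until only singletons remain. This gives a binary tree whose leaves are the points of $W$. If $k(w)$ is the depth of the leaf $w$, then
$$\sum_{w\in W}2^{-k(w)}=1.$$

Fix $w$, let $k=k(w)$, and let $W=V_0\supset\dots\supset V_{k-1}$ be its proper ancestors. Put $s_j=D(V_j)^{-1/2}$. For small $R_0$ we have $s_0\ge4$ and
$$s_{j+1}\ge\exp(cs_j^2/2)\ge e^{s_j}.$$
By (9), the point $z\in\mathbb D$ corresponding to $w$ satisfies
$$\frac1{1-|z|}\ge\frac1{4\operatorname{Im}w}\ge\frac{s_{k-1}^2}4\ge s_{k-1}.$$
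Thus $\Lambda(z)\ge k(w)$, and the sum of $2^{-\Lambda(z)}$ over $W$ is at most $1$. The estimate for $n(r)$ follows by dominated convergence. ∎

## 4. Splitting boundary zeros

Fix a nondecreasing $\beta:(0,1]\to(0,1]$. A *stage* is a quadruple $(A,f,\rho,Z)$, with $0<\rho\le1/100$, satisfying the following conditions.

- **(S1)** $A$ is holomorphic in $|z|<1+\rho$, and $|A(z)|\le2(1+\rho-|z|)^{-2}$.
- **(S2)** $[A](z)\le(1-\rho)\big(1+\beta(1-|z|)\big)$ in $\mathbb D$.
- **(S3)** $f$ is a solution with $|f(0)|+|f'(0)|=1$. It vanishes on the nonempty set $Z=\{\zeta_1,\dots,\zeta_N\}\subset\partial\mathbb D$, whose points are at least $\rho$ apart.

Put $K=\rho^{-N}\ge100$. We write $O^*(x)$ for a quantity bounded by $K^Cx$, with $C$ absolute. In this section the constants in $O(\cdot)$ and $\asymp$ are also absolute.

For a solution $g$, put $\delta=1+\rho-|z|$ and $V=|g|/\delta+|g'|$. By (S1), $V'\le3V/\delta$ along radii. Since Wronskians are constant, the fundamental matrix normalized at $0$ and its inverse are both $O^*(1)$ on $|z|\le1+\rho/2$. Consequently $A,A',f,f',f''$ are $O^*(1)$ there, and $1/f'(z_0)=O^*(1)$ at each zero $z_0\in\overline{\mathbb D}$ of $f$. By Taylor's formula, there is an absolute $C_1\ge2$ such that, for each such zero,
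$$|f(z)|\ge K^{-2C_1}\quad\text{on the circle } |z-z_0|=K^{-C_1}. \tag{12}$$

Set $\ell=K^{-P}$, where $P$ is a sufficiently large absolute constant. No implied constant below depends on $P$. In particular, each quantity of size $O^*(\ell)$ below may be assumed to be at most $\sqrt\ell$.

We use the following consequence of variation of constants and Gronwall's inequality.

**Stability.** Suppose that a linear system on a segment has transfer matrices and initial value of size $O^*(1)$. Change its coefficient matrix by $O^*(\delta)$ in $L^1$, and its initial value by $O^*(\delta)$, where $\delta\le\ell$. Then the solution changes uniformly by $O^*(\delta)$.

**Proposition 5.** *There are absolute constants $C_0\ge1\ge c_0>0$ with the following property. Given a stage, let $0\le m\le N$ be an integer and let $0<d\le\ell^8$. Suppose that either*

- *(I) $\varepsilon=d^2$, or*
- *(II) $N=1$ and $\varepsilon=\exp(-\ell^4/(2d))$.*

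*Suppose also that*
$$C_0\varepsilon\le\beta(c_0d). \tag{13}$$
*Then there is a stage $(A^+,f^+,\rho^+,Z^+)$ such that:*

(a) *$\#Z^+=2N-m$ and $e^{-3/\varepsilon}\le\rho^+\le d$;*

(b) *$|A^+-A|+|f^+-f|\le\sqrt\ell$ on $|z|\le1-\rho^2$;*

(c) *$f^+$ has $m$ zeros, pairwise at least $d$ apart, in the annulus $2\rho^+\le1-|z|\le d$.*

*Proof.* Put $\eta=\ell^4$. Since $\eta\ge\sqrt d$, in both cases
$$e^{-\eta/(2d)}\le\varepsilon\le d^2 .$$

**Step 1. Building blocks.** Put $s=\sin d$ and
$$\vartheta(t)=\frac\pi4+\frac d2-it,\qquad \gamma(t)=\cos d-s\cot\vartheta(t).$$
This is a Möbius image of $\tanh t$. It satisfies $\gamma(\pm\infty)=e^{\mp id}$, $\gamma(\pm i\pi/4)=\pm1$, and $x_0:=\gamma(0)\in(0,1)$. Hence it is a unit-speed geodesic of $\mathbb D$. We have
$$\gamma'=-\frac{is}{\sin^2\vartheta},\qquad B(z):=B_\gamma(z)=-\frac{s^2}{((z-\cos d)^2+s^2)^2}.$$
By (4) and (5), the lens $\Omega=\gamma(\{|\operatorname{Im}t|\le\pi/8\})$ equals $\{[B]\ge1/2\}$. For $|\operatorname{Im}t|\le\pi/8$,
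$$|\gamma(t)-1|=O(d),\qquad 1-|\gamma(t)|\asymp|\gamma'(t)|\asymp de^{-2|\operatorname{Re}t|}. \tag{14}$$

Define the singular inner function
$$\phi(z)=\exp\left(-\frac\eta2\Big(\frac{e^{id}+z}{e^{id}-z}+\frac{e^{-id}+z}{e^{-id}-z}\Big)\right).$$
The arithmetic–geometric mean inequality gives $-\log|\phi|\ge\eta\sqrt{[B]}/s$. Also $|\phi-1|\le\min(2,\,2\eta/(1-|z|))$. Hence
$$|\phi|\le\varepsilon\ \text{ on }\Omega,\qquad |\phi(z)-1|\le2\ell^2(1-|z|)^{-1/2}\ \text{ on }\mathbb D. \tag{15}$$

Let $\gamma_j=\zeta_j\gamma$, $B_j=B_{\gamma_j}$, $\Omega_j=\zeta_j\Omega$ and $\Phi(z)=\prod_j\phi(\bar\zeta_jz)$. Note that
$$B_j(z)=O^*(d^2)\quad\text{if }|z-\zeta_j|\ge\rho^2. \tag{16}$$

Finally, let $h(t)=3\operatorname{sech}^4t-\operatorname{sech}^2t$. This function is even and bounded on $\Sigma$, and
$$\int_0^\infty h(t)\,dt=1,\qquad h(t)=-4e^{-2t}(1+o(1))\quad\text{as }\operatorname{Re}t\to+\infty. \tag{17}$$

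**Step 2. A family of equations.** Put $\tau_j=1/2$ for $j\le m$ and $\tau_j=1$ for $j>m$. Let $\mu_j^0=(1+1/\tau_j)/2$. We use complex parameters in the polydisc
$$\mathcal P=\{(\lambda,\mu)\in\mathbb C^{2N}:\ |\lambda_j|\le\ell,\ |\mu_j-\mu_j^0|\le1/10\}.$$
Let
$$p(z)=z+\sum_j\lambda_j\prod_{k\ne j}\frac{z-\zeta_k}{\zeta_j-\zeta_k}.$$
On $\overline{\mathbb D}$, the function $p(z)-z$ and its first three derivatives are $O^*(\ell)$. Put
$$A_\lambda=(A\circ p)p'^2+\tfrac12S_p,\qquad f_\lambda=(f\circ p)/\sqrt{p'},$$
using the square root near $1$.

By (2), $f_\lambda''+A_\lambda f_\lambda=0$, and this equation has transfer matrices $O^*(1)$ on $\overline{\mathbb D}$. The differences $A_\lambda-A$, $f_\lambda-f$ and $f'_\lambda-f'$ are $O^*(\ell)$ there. Since $p(\zeta_j)=\zeta_j+\lambda_j$,
$$f_\lambda(\zeta_j)=f'(\zeta_j)\lambda_j+O^*(\ell^2). \tag{18}$$

Define, in $\mathbb D$,
$$\tilde A=\Phi A_\lambda+\sum_{j=1}^NB_j\cdot\big(1+\varepsilon\mu_j\,h\circ\gamma_j^{-1}\big).$$
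Let $\tilde f$ solve $\tilde f''+\tilde A\tilde f=0$ with the same initial values at $0$ as $f_\lambda$. By (15), (16) and stability,
$$|\tilde A-A|+|\tilde f-f|=O^*(\ell)\quad\text{on }|z|\le1-\rho^2. \tag{19}$$

By (3), the function $y_j(t)=\tilde f(\gamma_j(t))\sin\vartheta(t)$ satisfies $y_j''+q_jy_j=0$, where
$$q_j=\varepsilon\mu_jh+e_j,\qquad |e_j(t)|\le d\,\varepsilon\, e^{-2|\operatorname{Re}t|}\quad\text{for }|\operatorname{Im}t|\le\pi/8. \tag{20}$$
To check the last bound, note that $\Phi A_\lambda=O^*(\varepsilon)$ on $\Omega_j$ by (15). The terms with index different from $j$ are $O^*(d^2)=O^*(\varepsilon)$ in case (I), and are absent in case (II). Multiplying by $\gamma_j'^2$ and using (14) gives $e_j=O^*(\varepsilon d^2e^{-4|\operatorname{Re}t|})$.

**Step 3. The size of $\tilde A$.** We claim that, for suitable absolute $C_0,c_0$ and all parameters in $\mathcal P$,
$$[\tilde A](z)\le\begin{cases}1+C_0\varepsilon&\text{if }1-|z|\le2\rho^2,\\ 1&\text{if }1-|z|\le2c_0d.\end{cases} \tag{21}$$

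Suppose first that $1-|z|\le2\rho^2$ and that $z$ lies in no lens. By (S1), $[\Phi A_\lambda](z)\le32\rho^2+O^*(\ell)$. By (16), all but at most one of the $B_j(z)$ are $O^*(d^2)$. Every $[B_j](z)$ is less than $1/2$. Hence
$$[\tilde A](z)\le\tfrac12+32\rho^2+O^*(\ell)<1.$$

Now let $z=\gamma_j(t)\in\Omega_j$. By (4) and (20),
$$[\tilde A](z)\le|1+q_j(t)|\le1+C_0\varepsilon.$$
We have $|\arg\mu_j|<0.11$ and $|\arg e^{\pm2t}|\le\pi/4$. So (17) and (20) give an absolute $T$ such that $|\arg(-q_j(t))|\le\pi/3$ whenever $|\operatorname{Re}t|\ge T$. For these $t$,
$$|1+q_j|^2\le1-|q_j|+|q_j|^2\le1.$$
By (14), the condition $1-|z|\le2c_0d$ forces $|\operatorname{Re}t|\ge T$ if $c_0$ is small. This proves (21).

Together with (19) and (S2), it also gives $[\tilde A]\le2$ throughout $\mathbb D$.

**Step 4. Initial values on the geodesics.** We claim that
$$y_j(0)=O^*(1),\qquad iy_j'(0)=f'(\zeta_j)\lambda_j+O^*(\ell^2). \tag{22}$$
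In view of (18), the second assertion says that $iy_j'(0)=f_\lambda(\zeta_j)+O^*(\ell^2)$. To prove this, we may rotate so that $\zeta_j=1$.

Write $x=\cos d-s\cot\vartheta$. The interval $0\le x\le x_0$ corresponds to $d\le\vartheta\le\pi/4+d/2$. As functions of $x$,
$$u=\frac s{\sin\vartheta}=\sqrt{(x-\cos d)^2+s^2},\qquad v=\frac\vartheta{\sin\vartheta}$$
solve $g''+Bg=0$, and $uv'-u'v=1$. On $[0,x_0]$ they are bounded, with $|u-(1-x)|\le d$ and $|v-1|\le s^2/u^2$. Direct integration gives
$$\int_0^{x_0}|v-1|\,dx=O(d),\qquad\int_0^{x_0}|B|\,dx=O(1/d).$$
At $x=0$ we have $(u,u',v,v')=(1,-1,1,0)+O(d)$.

The vector $\tilde X=(\tilde fv'-\tilde f'v,\ \tilde f'u-\tilde fu')^{\mathsf T}$ satisfies
$$\tilde f=\tilde X_1u+\tilde X_2v,\qquad \tilde X'=(\tilde A-B)\begin{pmatrix}uv&v^2\\-u^2&-uv\end{pmatrix}\tilde X .$$
The vector $X=(-f_\lambda',\ f_\lambda+(1-x)f_\lambda')^{\mathsf T}$ satisfies the same system with $(\tilde A-B,u,v)$ replaced by $(A_\lambda,1-x,1)$. That system has transfer matrices $O^*(1)$. By (15) and (16),
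$$\int_0^{x_0}|\tilde A-B-A_\lambda|\,dx=O^*(\ell^2+\varepsilon/d+d^2)=O^*(\ell^2).$$
Stability gives $\tilde X(x_0)=X(x_0)+O^*(\ell^2)$. Also $X_2(x_0)=f_\lambda(1)+O^*(d)$.

Finally, $y_j=s\tilde X_1+\vartheta\tilde X_2$ and $s\tilde X_1'+\vartheta\tilde X_2'=0$. Since $d\vartheta/dt=-i$, we get $y_j'(0)=-i\tilde X_2(x_0)$. This proves (22).

**Step 5. Prescribing two zeros on each geodesic.** Fix $j$. Let $Y_1,Y_2$ solve $Y''+q_jY=0$ on $\mathbb R$, with initial values $(1,0)$ and $(0,1)$ at $0$. They satisfy
$$Y(t)=Y(0)+Y'(0)t-\int_0^t(t-x)q_j(x)Y(x)\,dx.$$
Since $q_j(t)=O(\varepsilon e^{-2|t|})$, this gives $|Y_1|,|Y_2|\le2(1+|t|)$, and then
$$Y_1(t)=1+O(\varepsilon|t|),\qquad Y_2(t)=t\,(1+O(\varepsilon)).$$
By (17), $\int_0^t(t-x)h(x)\,dx=|t|+O(1)$. Substituting once more and using (20), we obtain
$$Y_1(t)=1-\varepsilon\mu_j|t|+O(d)\qquad\text{for }|t|\le1/\varepsilon .$$

Put $t_j^+=1/\varepsilon$, $t_j^-=-\tau_j/\varepsilon$, and $\nu_j^\pm=-Y_1(t_j^\pm)/(\varepsilon Y_2(t_j^\pm))$. Then
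$$\nu_j^+=\mu_j-1+O(d),\qquad \nu_j^-=1/\tau_j-\mu_j+O(d).$$
Moreover, $y_j(t_j^\pm)=0$ if and only if $y_j'(0)=\varepsilon\nu_j^\pm y_j(0)$.

Define continuous functions on $\mathcal P$ by
$$F_j=\frac{i\,\big(y_j'(0)-\varepsilon\nu_j^+y_j(0)\big)}{f'(\zeta_j)},\qquad G_j=\frac{\nu_j^+-\nu_j^-}2 .$$
By (22) and the formulas for $\nu_j^\pm$,
$$F_j=\lambda_j+O^*(\ell^2),\qquad G_j=\mu_j-\mu_j^0+O(d).$$
Thus $(\lambda,\mu)\mapsto(\lambda-F,\mu-G)$ maps $\mathcal P$ into itself. By Brouwer's theorem, there are parameters with $F=G=0$. Fix them. Then $\tilde f$ vanishes at all $2N$ points $\gamma_j(t_j^\pm)$.

**Step 6. Dilation.** Put $r=|\gamma(1/\varepsilon)|=|\gamma(-1/\varepsilon)|$ and $\rho^+=1/r-1$. By (14), $\rho^+\asymp de^{-2/\varepsilon}$. Define
$$A^+(z)=r^2\tilde A(rz),\qquad f^+(z)=\frac{\tilde f(rz)}{|\tilde f(0)|+r|\tilde f'(0)|}.$$
The denominator is $1+O^*(\ell)$, so (b) follows from (19).

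The $2N$ zeros $\gamma_j(t_j^\pm)/r$ of $f^+$ lie within $O(de^{-1/\varepsilon})$ of the respective points $\zeta_je^{\mp id}$. Hence they are pairwise at least $d$ apart. The $2N-m$ zeros with $|t_j^\pm|=1/\varepsilon$ lie on the unit circle, and we let them form $Z^+$. The other $m$ satisfy $1-|z|\asymp de^{-1/\varepsilon}$. This proves (a), (c) and (S3).

Condition (S1) follows from $[\tilde A]\le2$. On $|z|\le1-\rho^2$, condition (S2) follows from (b), because $\sqrt\ell+\rho^+\le\rho$.

It remains to check (S2) when $|z|>1-\rho^2$. In that case $1-|rz|\le2\rho^2$ and
$$[A^+](z)\le r^2[\tilde A](rz)\le(1-\rho^+)[\tilde A](rz).$$
If $1-|z|\le c_0d$, then $1-|rz|\le2c_0d$, so $[\tilde A](rz)\le1$ by (21). Otherwise, (21), (13) and monotonicity give $[\tilde A](rz)\le1+\beta(1-|z|)$. This proves (S2). ∎

## 5. The examples

Start from the stage
$$A_0=0,\qquad f_0=(1-z)/2,\qquad \rho_0=1/100,\qquad Z_0=\{1\}.$$
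Suppose that Proposition 5 is applied successively, with admissible choices $m_k,d_k,\varepsilon_k$ for $k=0,1,\dots$. Write $N_k,K_k,\ell_k$ for the quantities attached to the $k$-th stage.

**Lemma 6.** *The functions $A_k$ and $f_k$ converge locally uniformly to some $A\in\mathcal N_\beta$ and a solution $f$. For each $k$, this solution has at least $m_k$ zeros in the annulus $\rho_{k+1}\le1-|z|<\rho_k$.*

*Proof.* We have $\ell_{k+1}\le\rho_{k+1}\le d_k\le\ell_k^8$. So Proposition 5(b) gives convergence, with
$$|f-f_k|\le2\sqrt{\ell_k}\quad\text{on }|z|\le1-\rho_k^2.$$
By (S2), $A\in\mathcal N_\beta$. By (S3), $f\not\equiv0$.

Around each of the $m_k$ zeros of $f_{k+1}$ given by Proposition 5(c), take the closed disc of radius $K_{k+1}^{-C_1}\le\rho_{k+1}^2$. These discs are disjoint and lie in the stated annulus. Since $P$ is large, (12) gives
$$|f-f_{k+1}|\le2K_{k+1}^{-P/2}<|f_{k+1}|$$
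on their boundaries. By Rouché's theorem, each disc contains a zero of $f$. ∎

**Proof of 1 ⇒ 3 in Theorem 1.** Suppose that statement 3 fails. Then, for every $c>0$, there are arbitrarily small $\delta$ with $\beta(\delta)>e^{-c/\delta}$. By monotonicity, $\beta>0$ everywhere. Replacing $\beta$ by $\min(\beta,1)$ preserves these properties.

Take $m_k=1$ for all $k$, so that $N_k=1$ for all $k$, and use case (II). At the $k$-th stage, apply the preceding property with $c=c_0\ell_k^4/4$. It gives arbitrarily small $d$ with
$$\beta(c_0d)>e^{-\ell_k^4/(4d)}\ge C_0e^{-\ell_k^4/(2d)}.$$
So we can choose $d_k\le\ell_k^8$ satisfying (13). Lemma 6 yields $A\in\mathcal N_\beta$ and a solution with infinitely many zeros. ∎

**Proof of Theorem 2(b).** Take $\beta(\delta)=\min(1,\kappa\delta)$ and the given numbers $m_k$. Use case (I), with
$$d_k=\kappa'\ell_k^8,\qquad\kappa'=\min(1,\kappa c_0/C_0).$$
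Then (13) holds. The choices $m_k$ are admissible, because
$$N_k=2^k\Big(1-\frac12\sum_{j<k}m_j2^{-j}\Big)\ge m_k .$$
Let $E_k$ consist of $m_k$ of the zeros that Lemma 6 provides in the $k$-th annulus.

Put $x_k=\log(1/\rho_k)$. Since $x_0>1$ and $x_{k+1}\ge2x_k$, we have $N_k\le2^k\le x_k$. By Proposition 5(a),
$$x_{k+1}\le3d_k^{-2}=3\kappa'^{-2}\exp(16PN_kx_k)\le3\kappa'^{-2}\exp(16Px_k^2).$$
Hence $x_{k+1}^3\le\exp(x_k^3)$ for all $k$ beyond an index depending only on $\kappa$. Up to that index, $x_k$ is bounded in terms of $\kappa$. It follows that $\log^*(x_k^3)\le k+C(\kappa)$ for all $k$.

Therefore every $z\in E_k$ satisfies
$$\Lambda(z)\le\log^*(1/\rho_{k+1})\le k+k_0(\kappa).\qquad∎$$
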